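\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Mad}{\operatorname{Mad}}
\newcommand{\hm}[1]{\left\lceil \tfrac12\Mad(#1)\right\rceil}

\begin{document}

\title{Short proofs of two bounds on the proper orientation number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orientation of a graph $G$ is proper if the two ends of each edge have different out-degrees, and $\vec\chi(G)$ is the least maximum out-degree of such an orientation. Wang, Wang and Yu proved that $\vec\chi(G)\le\hm{G}+7$ when $G$ is 3-partite, where $\Mad$ denotes maximum average degree. They also found $r$-partite graphs with $\vec\chi(G)\ge\hm{G}+\lfloor 5r/2\rfloor-2$.

We give short proofs of both results. The upper bound follows from a greedy procedure that needs no weights, no extremal independent sets and no matching theorem. The lower bound follows from a known block graph and one copying operation, and it holds for every value $\hm{G}\ge\lceil r/2\rceil$.
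\end{abstract}

\section{Introduction}

All graphs here are finite and simple. An orientation of $G$ is \emph{proper} if $d^+(u)\ne d^+(v)$ whenever $uv\in E(G)$. The \emph{proper orientation number} $\vec\chi(G)$ is the least $m$ for which $G$ has a proper orientation with no out-degree above $m$.

Proper orientations arose in connection with the 1-2-3 Conjecture \cite{KLT}. Borowiecki, Grytczuk and Pil\'sniak \cite{BGP} observed that they always exist, and the parameter $\vec\chi$ was first studied by Ahadi and Dehghan \cite{AD}. Counting edges gives $\vec\chi(G)\ge\hm{G}$, where
\[
\Mad(G)=\max_{\emptyset\ne H\subseteq G}\frac{2|E(H)|}{|V(H)|}.
\]
Chen, Mohar and Wu showed that this estimate is correct up to a term that depends only on the chromatic number.

\begin{thm}[Chen, Mohar and Wu \cite{CMW}]\label{cmw}
The difference $\vec\chi(G)-\hm{G}$ is at most $3$ for bipartite graphs, and is $O(r\log r/\log\log r)$ for $r$-partite graphs.
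\end{thm}

Our main purpose is to give a simpler proof of the following bound for three parts.

\begin{thm}[Wang, Wang and Yu \cite{WWY}]\label{upper}
If $G$ is $3$-partite, then $\vec\chi(G)\le\hm{G}+7$.
\end{thm}

In particular, $\vec\chi\le10$ for 3-colorable planar graphs, which have $\Mad<6$, and $\vec\chi\le9$ for outerplanar graphs, which are 3-colorable and have $\Mad<4$.

We know of two earlier proofs of Theorem~\ref{upper}: the original one, and that of Wu and Lu \cite{WL}, who treat the more general case of parts inducing subgraphs of bounded degree. Both follow \cite{CMW} and assign out-degrees from the largest value downwards. At each difficult value they choose an independent set that is optimal, globally or under exchanges, for a weight function with a tie-breaking rule. They deduce Hall-type inequalities from this choice, and then apply a capacitated matching theorem to decide how to orient the edges.

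We keep the framework of \cite{CMW}, namely the base orientation, the potential out-degree, and the opening and closing steps. What is new is that the optimization and the matchings are replaced by one greedy rule, Lemma~\ref{greedy}. In the earlier proofs the matchings make it possible to correct one part against both other parts at a single out-degree value. We instead deal with those two parts at two consecutive values. The only result we use without proof is Hakimi's orientation theorem.

We also give a short proof of the other main result of \cite{WWY}.

\begin{thm}\label{lower}
For all integers $r\ge2$ and $k\ge\lceil r/2\rceil$, there is a connected graph $G$ with $\chi(G)=r$, $\hm{G}=k$ and $\vec\chi(G)\ge k+\lfloor 5r/2\rfloor-2$.
\end{thm}

In \cite{WWY} this is proved for $r\ge3$ and $k>(5r^2-10r+4)/2$, by combining several forcing gadgets with an edge count in a complete $r$-partite graph. We deduce it from an example of Araujo, Havet, Linhares Sales and Silva \cite{AHLS}.

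Section~2 contains the construction for Theorem~\ref{lower}, and Section~3 the proof of Theorem~\ref{upper}. The two sections can be read independently.

We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$. To \emph{hang} a copy of $K_r$ at a vertex $v$ is to add $r-1$ new vertices that form a clique together with $v$. Both sections use the following classical fact.

\begin{lem}[Hakimi \cite{H}]\label{hakimi}
Let $k\ge0$ be an integer. Then $\Mad(G)\le2k$ if and only if some orientation of $G$ has all out-degrees at most $k$.
\end{lem}

\section{$r$-partite graphs with large proper orientation number}

\noindent\textbf{Sketch.} A tree-like union of copies of $K_r$ gives the case $k=\lceil r/2\rceil$. We then show how to raise $\hm{G}$ by exactly one and $\vec\chi(G)$ by at least one, without changing $\chi(G)$.

\subsection{A block graph}

The existence of block graphs with clique number $r$ and $\vec\chi\ge3r-2$ is due to \cite{AHLS}; see also \cite{ACLSS}. We give a construction and a proof so that nothing has to be quoted.

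\begin{lem}\label{block}
For every $r\ge2$ there is a connected graph $H$ with $\chi(H)=r$, $\hm{H}=\lceil r/2\rceil$ and $\vec\chi(H)\ge3r-2$.
\end{lem}

\begin{proof}
Let $H_0=K_r$. For $i=0,1$, form $H_{i+1}$ by hanging $3r-2$ copies of $K_r$ at every vertex of $H_i$. Form $H$ by hanging one copy of $K_r$ at every vertex of $H_2$. Clearly $H$ is connected and $\chi(H)=r$.

Any $t$ of the $r-1$ new vertices of a hung clique add at most $\binom{t+1}{2}\le tr/2$ edges to a subgraph, so $\Mad(H)\le r$. Also, $H$ has $n>r$ vertices and $r(n-1)/2$ edges, so $\Mad(H)>r-1$. Hence $\hm{H}=\lceil r/2\rceil$.

Suppose that $H$ has a proper orientation with all out-degrees at most $3r-3$. Let $i\in\{0,1\}$ and $v\in V(H_i)$. Among the $3r-2$ cliques hung at $v$ in forming $H_{i+1}$, there is one, say $Q_i(v)$, in which every edge at $v$ points into $v$.

\smallskip
(1) \emph{If $v$ is the tail of an edge of $H_2$, then $d^+(v)\ge r$.}
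Otherwise the $r$ vertices of the last clique hung at $v$ have distinct out-degrees in $[0,r-1]$, and these sum to $\binom r2$. But the sum counts all $\binom r2$ edges of that clique and at least one edge of $H_2$.

\smallskip
(2) \emph{If $v$ is the tail of an edge of $H_1$, then $d^+(v)\ge2r-1$.}
The other $r-1$ vertices of $Q_1(v)$ have degree $2r-2$ in $H$, so by (1) their out-degrees fill $[r,2r-2]$. Thus $d^+(v)$ lies outside this interval, and it is at least $r$ by (1).

\smallskip
Now let $v$ be the tail of an edge of $H_0$. By (2), the $r$ vertices of $Q_0(v)$ have distinct out-degrees in $[2r-1,3r-3]$. This interval has only $r-1$ elements, a contradiction.
\end{proof}

\subsection{Raising $\Mad(G)$}

The pigeonhole step in the next proof is the one used in the gadgets of \cite{CMW,WWY}. Here it is applied to a whole graph at once.

\begin{lem}\label{shift}
For every connected graph $H$ with at least one edge, there is a connected graph $G$ with
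\[
\chi(G)=\chi(H),\qquad \hm{G}=\hm{H}+1,\qquad \vec\chi(G)\ge\vec\chi(H)+1.
\]
\end{lem}

\begin{proof}
Put $h=\hm{H}$ and $m=\vec\chi(H)$. Take $T$ disjoint copies of $H$, where $T>m|V(H)|$ is large. For each $v\in V(H)$, add a vertex $v^*$ adjacent to the $T$ copies of $v$. The resulting graph $G$ is connected. Coloring all copies alike, and giving $v^*$ a color different from that of $v$, shows that $\chi(G)=\chi(H)$.

Orient each copy with out-degrees at most $h$, and direct all other edges into the vertices $v^*$. This shows that $\Mad(G)\le2(h+1)$. Conversely, $H$ has a subgraph with $n$ vertices and $e>(h-1)n$ edges. It yields a subgraph of $G$ with $(T+1)n$ vertices and $T(e+n)$ edges, so $\Mad(G)>2h$ when $T$ is large.

Suppose that $G$ has a proper orientation with all out-degrees at most $m$. Fewer than $T$ edges leave the vertices $v^*$, so some copy of $H$ receives none of them. Restricting the orientation to that copy lowers each of its out-degrees by exactly one. The restriction is therefore proper, with all out-degrees at most $m-1$, contrary to the definition of $m$.
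\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{lower}]
Start from the graph of Lemma~\ref{block}, and apply Lemma~\ref{shift} exactly $k-\lceil r/2\rceil$ times. The resulting graph $G$ has $\chi(G)=r$, $\hm{G}=k$ and
\[
\vec\chi(G)\ge3r-2+k-\lceil r/2\rceil=k+\lfloor5r/2\rfloor-2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{upper}}

Let $V_1,V_2,V_3$ be the parts of $G$, and put $k=\hm{G}$. By Lemma~\ref{hakimi}, fix an orientation $D_0$ with all out-degrees at most $k$. Call $u$ a \emph{parent} of $v$ if $(u,v)$ is an arc of $D_0$.

We build a new orientation by settling the vertices one at a time. A vertex is \emph{live} until it is settled, and an edge is unoriented exactly when both of its ends are live. For a live vertex $v$, put
\[
q(v)=d(v)-k-(\text{number of edges already oriented into }v).
\]
Thus $k+q(v)$ is the potential out-degree of \cite{CMW}, and $q(v)$ never increases. Every statement about $q$ refers to live vertices only. The words ``settle'' and ``level'' are taken from \cite{WL}, but we measure levels from $k$.

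To \emph{settle $v$ at level $j$}, where $j\le q(v)$, choose $q(v)-j$ live parents of $v$, which are said to be \emph{spared}. Orient the edges from these parents into $v$, and all other unoriented edges at $v$ away from $v$. Then $v$ has final out-degree $k+j$, and
\begin{equation}\label{drop}
\text{$q$ drops by one at each live neighbor of $v$ that is not spared.}
\end{equation}
It suffices to settle all vertices at levels at most $7$, in such a way that the vertices of each level form an independent set.

We need two lemmas. The first is the integer case of \cite[Lemma~3.3]{CMW}.

\begin{lem}\label{parents}
At all times, every live vertex $v$ has at least $q(v)$ live parents. In particular, $v$ can be settled at any level $j$ with $0\le j\le q(v)$.
\end{lem}

\begin{proof}
Initially $v$ has at least $d(v)-k=q(v)$ parents. When a parent $u$ of $v$ is settled, $v$ is not spared, since it is not a parent of $u$. So $q(v)$ drops by one.
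\end{proof}

The second is the greedy rule that replaces the matching arguments.

\begin{lem}\label{greedy}
Let $X$ and $Y$ be two different parts, let $S\subseteq V(G)$, and suppose that $q\le j$ on $Y$. Then we can settle an independent subset of $X\cup Y$ at level $j$, sparing only vertices of $S$, so that afterwards:
\begin{enumerate}
\item[\rm(i)] $q\le j-1$ on $Y$;
\item[\rm(ii)] each $x\in X$ that began with $q(x)=j+g$, where $g\ge0$, is settled or has fewer than $g$ live parents in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $y\in Y$ \emph{critical} while it is live and $q(y)=j$. Proceed in two phases.
\begin{enumerate}
\item[(a)] As long as some live $x\in X$ with $q(x)\ge j$ has at least $q(x)-j$ noncritical live parents in $S$, settle $x$ at level $j$, sparing only such parents.
\item[(b)] Settle all remaining critical vertices at level $j$, sparing nobody.
\end{enumerate}
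A vertex settled in (b) was critical throughout (a). Hence it was never spared and its value of $q$ did not drop, so by \eqref{drop} it has no neighbor settled in (a). The settled set is therefore independent, and (i) is clear.

Let $x$ be as in (ii), and suppose that it is not settled. Since $X$ is independent, $q(x)=j+g$ throughout (a). So $x$ has fewer than $g$ noncritical live parents in $S$ when (a) stops, and (b) settles all of its critical parents.
\end{proof}

Say that we are in \emph{state} $(a_1,a_2,a_3)$ if $q\le a_i$ on $V_i$ for $i=1,2,3$. We pass through the following states, using the levels written above the arrows:
\[
\xrightarrow{7,6,5}(6,5,4)\xrightarrow{\,4\,}(3,5,3)\xrightarrow{\,3\,}(3,2,2)\xrightarrow{\,2\,}(2,1,1)\xrightarrow{\,1\,}(0,0,0).
\]

\medskip
\noindent\textbf{Step 1.} For $i=1,2,3$ in turn, settle at level $8-i$ every $v\in V_i$ with $q(v)\ge8-i$. Lemma~\ref{parents} allows this, and each of these levels lies within one part. We reach state $(6,5,4)$.

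\medskip
\noindent\textbf{Step 2.} Apply Lemma~\ref{greedy} with $Y=V_3$ and $S=V(G)$, first for $(j,X)=(4,V_1)$ and then for $(j,X)=(3,V_2)$. Both times $g\le2$ in (ii). So a vertex of $X$ that began with $q\ge j$ and is still live has at most one live parent, and hence $q\le1$ by Lemma~\ref{parents}. Together with (i), this gives state $(3,5,3)$ and then state $(3,2,2)$.

\medskip
\noindent\textbf{Step 3.} For $(j,Y,Z)=(2,V_2,V_3)$ and then for $(j,Y,Z)=(1,V_3,V_2)$, starting from state $(j+1,j,j)$, do the following in order.
\begin{enumerate}
\item[(3.1)] Apply Lemma~\ref{greedy} with $X=V_1$ and $S=Y$.
\item[(3.2)] Settle at level $j$ all vertices of $Z$ that still have $q=j$.
\item[(3.3)] Settle at level $j$ all vertices of $V_1$ that still have $q=j+1$, as Lemma~\ref{parents} allows.
\end{enumerate}
Only vertices of $Y$ are spared in (3.1), and none in (3.2). So a vertex settled in (3.2) or (3.3) has not been spared at this level, and its value of $q$ has not dropped at this level. By \eqref{drop}, none of its neighbors was settled at level $j$ before it. Thus level $j$ is independent, and the new state is $(j,j-1,j-1)$.

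After both rounds we are in state $(1,0,0)$. Suppose that some $x\in V_1$ is live with $q(x)=1$. Then Lemma~\ref{greedy}(ii) applied to $x$ at level $1$. It did so with $g=1$, because for $g=0$ it says that $x$ is settled. Hence $q(x)=2$ before level $1$, so (ii) also applied to $x$ at level $2$, with $g\le1$. It follows that $x$ has no live parent in $V_3$ and none in $V_2$, which contradicts Lemma~\ref{parents}. So we are in fact in state $(0,0,0)$.

\medskip
\noindent\textbf{Step 4.} While live vertices remain, take one with $q(v)$ largest and settle it at level $j=q(v)$, sparing nobody. Since $j\le0$, this level was not used in Steps 1--3. By \eqref{drop}, every live neighbor of $v$ now has $q<j$, and so will be settled at a lower level.

\medskip
All vertices are now settled at levels at most $7$, and each level is independent. The orientation is therefore proper, with maximum out-degree at most $k+7$. \hfill$\blacksquare$

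\end{document}
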